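# Restoration of Ten-Dimensional Rotational Symmetry in the Orientifolded Bosonic IIB Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matrix orientifolding breaks the $O(10)$ symmetry of the bosonic IIB matrix model to $O(6)\times O(4)$, and a two-loop calculation has suggested that the eigenvalues form a tube around a four-dimensional plane. We prove nonperturbatively that the full symmetry returns at large $N$. In a typical configuration every single-trace moment is $O(10)$ invariant up to an error of order $1/N$, and this order is optimal. Spacetime therefore has the same extent, of order $\sqrt g\,N^{1/4}$, along the plane and across it. The result holds for every splitting of $D\ge3$ directions between the two representations.

## 1 Introduction

In reduced matrix models [1, 2] spacetime is read off from the eigenvalues of the bosonic matrices, so its size and dimension are dynamical questions [3]. The USp matrix model [4], an orientifold of the IIB matrix model, singles out four directions from the start. Its bosonic action is

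$$S_b=-\frac1{4g^2}\sum_{M,M'}\mathrm{tr}\,[v_M,v_{M'}]^2 .\tag{1.1}$$

Of the $2N\times2N$ Hermitian matrices $v_M$, a number $D_{ad}$ lie in the adjoint representation of $USp(2N)$ and $D_{as}$ lie in the antisymmetric one. Supersymmetry selects $(D_{ad},D_{as})=(6,4)$. We write $D=D_{ad}+D_{as}$. The measure is invariant only under the subgroup $O(D_{ad})\times O(D_{as})$ of $O(D)$.

Itoyama and Yoshioka [5] found a one-loop attraction toward the plane spanned by the antisymmetric directions. Yoshioka [6] computed the two-loop effective action of (1.1) and estimated that the eigenvalues stay within $\sqrt g\,N^{1/4}$ of this plane. From the force between a point and its own mirror image, he further suggested that they fill a tube around it.

More is known about the bosonic $SU(N)$ model, where $O(D)$ is an exact symmetry. Hotta, Nishimura and Tsuchiya [7] obtained the scale $\sqrt g\,N^{1/4}$, and found by simulation and by the $1/D$ expansion that the symmetry is not spontaneously broken. The bootstrap bounds of Li and Su [8] take unbroken $O(D)$ and large $N$ factorization as inputs. Austing and Wheater [9] proved convergence at fixed rank for adjoint matrices. Guionnet and Maurel-Segala [10] proved bounds uniform in $N$ for models with a confining potential.

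Planar equivalence suggests that an orientifold can acquire symmetries of its parent theory at large $N$ [11]. Such arguments are conditional. They require that the projection symmetry be unbroken, and a comparison of loop equations also requires that the two theories choose the same solution [12].

We prove that (1.1) acquires the full $O(D)$ symmetry, and we find the optimal rate. We do not assume factorization, uniqueness of the large $N$ limit, or large $D$.

The paper is arranged as follows. Section 2 states and proves the theorem, and Section 3 describes the resulting spacetime. Two estimates used in the proof are established in the appendices.

## 2 Rotational symmetry of the bosonic USp matrix model

Put $n=2N$, $\tau=\frac1n\mathrm{tr}$, and

$$J=\begin{pmatrix}0&1_N\\-1_N&0\end{pmatrix},\qquad \tilde A=JA^tJ^{-1},\qquad\theta(A)=-\tilde A .$$

The tilde reverses products and preserves norms. The map $\theta$ preserves commutators and is an orthogonal involution of the Hermitian matrices. Its eigenspaces $\mathcal V_+$ and $\mathcal V_-$, of dimensions $N(2N\pm1)$, are the adjoint and antisymmetric representations. The traces of the matrices in $\mathcal V_-$ describe translations along the plane. They drop out of (1.1), and we set them to zero.

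We write $\|A\|$ for the operator norm, $|A|^2=\mathrm{tr}A^\dagger A$, and $\|A\|_2=|A|/\sqrt n$. With $v_M=(g^2n)^{1/4}X_M$ the action is

$$S=\frac n2\sum_{M<M'}|[X_M,X_{M'}]|^2 .\tag{2.1}$$

The symbols $\langle\ \rangle$ and $\mathrm{Prob}$ refer to the normalized weight $e^{-S}$. Positive constants $C,c$ depend only on $D$, and $C_p$ may also depend on $p$. Their values may change from line to line. Throughout, $D\geq3$, $D_{ad},D_{as}\geq1$, and $N\geq N_0$ with $N_0=N_0(D)$ sufficiently large.

The moments of degree $p$ of a single configuration form a tensor

$$(\omega_p)_{M_1\cdots M_p}=\tau(X_{M_1}\cdots X_{M_p}).$$

Let $\omega_p^{\rm inv}=\int_{O(D)}O\omega_p\,dO$ be its invariant part, and let $|\cdot|$ denote the Euclidean norm of a tensor.

**Theorem.** *For every $p\ge1$ and $N\ge\max(N_0,16p)$,*

$$\big\langle|\omega_p-\omega_p^{\rm inv}|^2\big\rangle^{1/2}\le\frac{C_p}{N}.\tag{2.2}$$

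*For $p=4$ the left side is at least $c/N$.*

Label the matrices so that $X_1\in\mathcal V_+$ and $X_2\in\mathcal V_-$, and set

$$U=\frac{X_1-X_2}{\sqrt2},\qquad W=\frac{X_1+X_2}{\sqrt2}=\theta(U).$$

The matrix $U$ runs over all traceless Hermitian matrices. The exchange $X_1\leftrightarrow X_2$ is the reflection $U\to-U$ at fixed $W$. It does not preserve the domain of integration. Our main task is to show that traces odd in $U$ are nevertheless small.

Let $\mathcal Y=\{W,X_3,\dots,X_D\}$, and introduce the Laplacian of these matrices,

$$\Delta Z=\sum_{Y\in\mathcal Y}[Y,[Y,Z]] .$$

The following two facts are proved in Appendices A and B.

**Proposition 1.** *The partition function is finite, and there is $R=R(D)\geq2$ such that*

$$\mathrm{Prob}\big(\max_M\|X_M\|>L\big)\le L^{-N/4}\qquad(L\ge R).\tag{2.3}$$

**Proposition 2.** *Let $\Omega=\{\max_M\|X_M\|\le2R\}$. There is $\gamma=\gamma(D)>0$ such that the subset $\Omega_0\subset\Omega$ on which $\Delta\ge\gamma$ on traceless matrices satisfies $\mathrm{Prob}(\Omega\setminus\Omega_0)\le e^{-n}$.*

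### The loop equation

Let $T_a$ be an orthonormal basis of the traceless Hermitian matrices. Completeness gives

$$\sum_a\mathrm{tr}(T_aAT_aB)=n^2\tau(A)\tau(B)-\tau(AB),\tag{2.4}$$

$$\sum_a\mathrm{tr}(T_aA\,\theta(T_a)B)=n\,\tau(\tilde AB)+\tau(AB).\tag{2.5}$$

We call these the planar and the crosscap contraction.

Let $\partial_H$ be the derivative along $\delta U=H$, $\delta W=\theta(H)$, and put $\partial_a=\partial_{T_a}$. As a polynomial, $S$ is $O(D)$ invariant, and its terms containing $U$ are $\frac n2\mathrm{tr}(U\Delta U)$. The variation of $U$ thus contributes $n\,\mathrm{tr}(H\Delta U)$ to $\partial_HS$. Applying $\theta$ shows that the variation of $W$ contributes the same amount.

For a smooth matrix function $G$ and a compactly supported Lipschitz function $\phi$, integration by parts now gives

$$2\langle\phi\,\tau(U\Delta G)\rangle=\frac1{n^2}\Big\langle\phi\sum_a\mathrm{tr}(T_a\partial_aG)\Big\rangle+\frac1{n^2}\Big\langle\sum_a\partial_a\phi\;\mathrm{tr}(T_aG)\Big\rangle .\tag{2.6}$$

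To estimate $\tau(UP)$ we shall take $G$ close to $\Delta^{-1}P$. This involves products of unbounded length, so counting powers of $n$ in (2.4) and (2.5) is not enough. We need both contractions to decay with the length.

### A random walk representation

Let $K=1-s\Delta$, where $s=\epsilon^2/(2(D-1))$ and $0<\epsilon\le1$. Take an even smooth function $\psi$ of compact support that equals $1$ on $[-6R,6R]$. By Fourier inversion,

$$\psi(x)\big(1-\tfrac12\epsilon^2x^2-\cos\epsilon x\big)=\epsilon^4\int e^{i\xi x}\varphi_\epsilon(\xi)\,d\xi ,$$

where $\varphi_\epsilon$ is real and $\int(1+\xi^2)|\varphi_\epsilon|\le C$ uniformly in $\epsilon$. Hence on $[-6R,6R]$ the function $1-\epsilon^2x^2/2$ is the Fourier transform of the signed measure

$$\mu=\tfrac12(\delta_\epsilon+\delta_{-\epsilon})+\epsilon^4\varphi_\epsilon\,d\xi .$$

Its total variation $\kappa$ satisfies $1\le\kappa\le1+Cs^2$.

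A *step* is a unitary $e^{i\xi Y}$, with the symbol $Y$ uniform in $\mathcal Y$ and $\xi$ drawn independently from $|\mu|/\kappa$. It carries the sign of $\mu$ at $\xi$. Let $h$ be a product of $k$ independent steps and $\sigma$ the product of their signs. We write $\mathbb E$ for the average over steps at fixed $X$. On $\Omega$ each operator $[Y,\cdot]$ has spectrum in $[-6R,6R]$, so

$$K^kZ=\kappa^k\,\mathbb E[\sigma\,hZh^\dagger].\tag{2.7}$$

The unsigned average over one step, $\Phi Z=\mathbb E[e^{i\xi Y}Ze^{-i\xi Y}]$, differs from $K$ by at most $Cs^2$ as an operator for the norm $\|\cdot\|_2$. Put $\rho=e^{-s\gamma/2}$. We fix $s$, independently of $N$, so small that:

- $0\le K\le1$ on $\Omega$;
- on $\Omega_0$, both $K$ and $\Phi$ have norm at most $\rho$ on traceless matrices;
- $\kappa\le\rho^{-1/32}$.

Let $k_*$ be the least integer with $\rho^{k_*}\le n^{-2}$. Then $k_*\le C\log n$ and $\kappa^{k_*}\le Cn^{1/16}$, which gives

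$$\sum_{k<k_*}(1+k)\,\eta_k\le C,\qquad \eta_k:=\kappa^k\big(\rho^{k/4}+n^{-1/2}\big).\tag{2.8}$$

**Lemma 1.** *On $\Omega_0$, for all matrices $A,B$ and all $k\geq0$,*

$$\mathbb E|\tau(hA)|^2\le(\rho^k+n^{-1})\|A\|_2^2,\tag{2.9}$$

$$\Big|\sum_a\mathrm{tr}\big(T_aK^k(A\,\theta(T_a)B)\big)\Big|\le Cn\,\eta_k\min\big(\|A\|_2\|B\|,\ \|A\|\,\|B\|_2\big).\tag{2.10}$$

*Proof.* Conjugation by a unitary $u$ has trace $|\mathrm{tr}\,u|^2$ on the space of matrices. For an independent copy $h'$ of $h$, this gives

$$\mathbb E|\tau(h^\dagger h')|^2=n^{-2}\,\mathrm{Tr}\big[(\Phi^k)^\dagger\Phi^k\big]\le\rho^{2k}+n^{-2}.\tag{2.11}$$

The left side is the squared Hilbert–Schmidt norm of the positive operator $Z\mapsto\mathbb E[h\,\tau(h^\dagger Z)]$. Its operator norm is therefore at most $\rho^k+n^{-1}$, which is (2.9).

By (2.5) and (2.7), the sum in (2.10) equals $n\kappa^kI+\tau(AB)$, where $I=\mathbb E[\sigma\,\tau(\tilde A\tilde hBh^\dagger)]$. Split $h=ab$ into independent walks of lengths $k_1=\lfloor k/2\rfloor$ and $k_2=k-k_1$. Then

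$$I=\mathbb E_b\big[\sigma_b\,\tau(\tilde A\tilde b\,\Gamma_b)\big],\qquad \Gamma_b=\mathbb E_a\big[\sigma_a\,\tilde aBb^\dagger a^\dagger\big].$$

The Cauchy–Schwarz inequality gives $|I|^2\le\|A\|_2^2\,\mathbb E_b\|\Gamma_b\|_2^2$. This removes the transposed copy of $b$, and the remaining copies form an ordinary conjugation. With an independent copy $a'$ of $a$ and $Z=B^\dagger\tilde a'^{\dagger}\tilde aB$,

$$\mathbb E_b\|\Gamma_b\|_2^2=\mathbb E_{a,a'}\big[\sigma_a\sigma_{a'}\,\tau(a^\dagger a'\,\Phi^{k_2}Z)\big]\le\big(\mathbb E|\tau(a^\dagger a')|+\rho^{k_2}\big)\|B\|^2 .$$

Here we split $Z$ into its scalar and traceless parts. By (2.11), the last bracket is at most $2\rho^{k_1}+n^{-1}$. This proves (2.10) with $\|A\|_2\|B\|$. Complex conjugation of the sum replaces $(A,B)$ by $(B^\dagger,A^\dagger)$ and gives the other bound. ∎

The second half of this proof is a matrix version of the Frobenius–Schur observation that a finite group with many involutions has many commuting pairs.

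### Traces odd in $U$

A *word* is an ordered product of letters $U,W,X_3,\dots,X_D$ and of exponentials $e^{i\xi Y}$ with $Y\in\mathcal Y$ and $\xi$ a real constant. Its *degree* is the number of letters. Its *length* is $\ell=1+\sum|\xi|$, summed over the exponentials. It is *odd* if $U$ occurs an odd number of times.

Let $\chi$ be the function of $\max_M\|X_M\|$ that equals $1$ below $R$, equals $0$ above $2R$, and is linear in between. Put $\|f\|_\chi^2=\langle\chi|f|^2\rangle$.

**Lemma 2.** *Every odd word $F$ of degree $p$ and length $\ell$ satisfies $\|\tau(F)\|_\chi\le C_p\ell/n$.*

*Proof.* We use induction on $p$. By cyclicity, $f=\tau(F)$ equals $\tau(UP)$ for a word $P$ that is even in $U$. In (2.6) choose

$$\phi=\chi\bar f,\qquad G=s\sum_{k<k_*}K^kP,\qquad\text{so that}\quad\Delta G=P-K^{k_*}P .$$

On $\Omega$ all integrands in (2.6) are bounded by $C_p\ell n^C$, because $K$ is a contraction. By Propositions 1 and 2, the set $\Omega\setminus\Omega_0$ and the term containing $\partial_a\chi$ contribute at most $C_p\ell/n^2$. In the other terms we may work on $\Omega_0$.

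Since $U$ is traceless, $|\tau(UK^{k_*}P)|\le C_pn^{-2}$. The left side of (2.6) is thus $2\|f\|_\chi^2$, up to an error $C_p\ell/n^2$. The last term of (2.6) is also at most $C_p\ell/n^2$, because

$$\sum_a|\partial_af|^2\le\frac{C_p\ell^2}{n},\qquad\sum_a|\mathrm{tr}(T_aG)|^2=n\|G-\tau(G)\|_2^2\le C_pn .$$

It remains to treat the first term on the right. With $Z_j=K^jP-\tau(P)$,

$$\partial_H(K^kP)=K^k\partial_HP-s\sum_{i+j=k-1}K^i\Big([\theta(H),[W,Z_j]]+[W,[\theta(H),Z_j]]\Big).\tag{2.12}$$

The derivative $\partial_HP$ contains a term $P'HP''$ for each factorization $P=P'UP''$. The rest comes from the letters $W$ and, through Duhamel's formula, from the factors $e^{i\xi W}$. It is a superposition of terms $A\,\theta(H)B$ in which the products $\|A\|\|B\|$ have total weight at most $C_p\ell$.

Apply (2.10) to every term of (2.12) that contains $\theta(H)$. In the commutator terms, use the norm $\|\cdot\|_2$ for the factor containing $Z_j$, together with $\|Z_j\|_2\le C_p\rho^j$. All these crosscap terms contribute to $n^{-2}\sum_a\mathrm{tr}(T_a\partial_aG)$ at most

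$$\frac{C_p}n\sum_{k<k_*}\Big(\ell\,\eta_k+\sum_{i+j=k-1}\eta_i\rho^j\Big)\le\frac{C_p\ell}n .$$

By (2.4) and (2.7), a term $P'HP''$ contributes

$$s\sum_{k<k_*}\Big(\kappa^k\,\mathbb E\big[\sigma\,\tau(hP')\,\tau(P''h^\dagger)\big]-n^{-2}\tau(P'P'')\Big).\tag{2.13}$$

There are no such terms for $p\le2$, which starts the induction. In general, exactly one of $hP'$ and $P''h^\dagger$ is odd. Call it $F_h$. It has degree at most $p-2$, and its length has root mean square at most $\ell+Ck$.

Apply the Cauchy–Schwarz inequality in $\mathbb E$, and (2.9) to the even factor. The first term in the bracket of (2.13) is then at most $C_p\eta_k(\mathbb E|\tau(F_h)|^2)^{1/2}$. The law of the symbols and coefficients in $h$ does not depend on $X$, so the induction hypothesis gives

$$\big(\mathbb E\|\tau(F_h)\|_\chi^2\big)^{1/2}\le C_p(\ell+k)/n .$$

By (2.8), the restriction of (2.13) to $\Omega_0$ has $\|\cdot\|_\chi$ norm at most $C_p\ell/n$.

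Collecting the terms, we obtain

$$\|f\|_\chi^2\le\frac{C_p\ell}n\|f\|_\chi+\frac{C_p\ell}{n^2}.$$

Since $\ell\geq1$, the lemma follows. ∎

### Proof of the theorem

For $O\in O(D)$ put $d(O)=\langle|\omega_p-O\omega_p|^2\rangle^{1/2}$. Then $d(OO')\le d(O)+d(O')$. For orthonormal vectors $e,e'$, let $r_{e,e'}$ be the reflection that exchanges them.

Apply Lemma 2 to words without exponentials. By (2.3), removing $\chi$ causes an exponentially small error when $N\geq16p$. Hence $d(r_{e_1,e_2})\le C_p/N$. The exact $O(D_{ad})\times O(D_{as})$ symmetry extends this bound to every $r_{e,e'}$ with one vector in the adjoint directions and the other in the antisymmetric directions. Call these reflections mixed.

One of the two coordinate subspaces, say $\mathcal A$, has dimension at least two. Take orthonormal $e,e''\in\mathcal A$ and a unit vector $e'\in\mathcal A^\perp$. Then

$$r_{e,e'}\,r_{e'',e'}\,r_{e,e'}=r_{e,e''},$$

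so every reflection along a vector of $\mathcal A$ is a product of three mixed ones. Any unit vector of $\mathbb R^D$ can be written as $\alpha e''+\beta e'=r_{e,e'}(\alpha e''+\beta e)$ with such vectors. The reflection along it is therefore a product of five mixed ones.

Every $O$ is a product of at most $D$ reflections, so $d(O)\le C_p/N$ uniformly. Averaging over $O$ proves (2.2).

For the lower bound we rescale a single matrix $X_M$ in the partition function, adapting the scaling argument of [7]. This gives

$$\sum_{M'}\big\langle\|[X_M,X_{M'}]\|_2^2\big\rangle=\frac1{n^2}\times\begin{cases}N(2N+1),&X_M\in\mathcal V_+,\\ N(2N-1)-1,&X_M\in\mathcal V_-.\end{cases}$$

The difference between $M=1$ and $M=2$ is exactly $(n+1)/n^2$. It is the expectation of a fixed linear functional of $\omega_4$ that vanishes on invariant tensors. Hence the left side of (2.2) is at least $c/N$ for $p=4$. ∎

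## 3 Discussion

We now translate the theorem into statements about spacetime.

First, let $r^2=\frac1D\sum_M\tau(X_M^2)$. By (2.3), and by (B.1) applied to the whole configuration space, $c\le r\le R$ except with exponentially small probability. The extent of spacetime is thus of order $\sqrt g\,N^{1/4}$. By (2.3), the upper bound estimated in [6] holds for all eigenvalues and in all directions.

Second, let $\lambda_{\max}$ and $\lambda_{\min}$ be the extreme eigenvalues of the moment of inertia tensor $\tau(v_Mv_{M'})$. Since $\omega_2^{\rm inv}=r^2\delta_{MM'}$, the theorem and Chebyshev's inequality give

$$\mathrm{Prob}\Big(\frac{\lambda_{\max}}{\lambda_{\min}}>1+\frac yN\Big)\le\frac C{y^2}\qquad(1\le y\le N).\tag{3.1}$$

The higher moments give more. For a unit vector $u\in\mathbb R^D$, the contraction of $\omega_p^{\rm inv}$ with $u^{\otimes p}$ does not depend on $u$. Polynomial approximation and (2.3) then show that, for every continuous function $f$,

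$$\sup_{|u|=|u'|=1}\big|\tau f(u\cdot X)-\tau f(u'\cdot X)\big|\longrightarrow0\quad\text{in probability}.\tag{3.2}$$

The whole eigenvalue distribution across the plane is asymptotically the same as along it.

Third, the plane does not even hold a finite fraction of the points. By Appendix B, the conditional density of an adjoint matrix is at most $C^{N^2}$ on $\Omega$. If $k$ of its $N$ nonnegative eigenvalues are below $\delta<1/2$, the Jacobian described in Appendix A has $2k^2$ linear factors below $2\delta$. This event therefore has probability at most $C^{N^2}\delta^{2k^2}$ within $\Omega$. With probability tending to one, $k/N\le C/\sqrt{\log(1/\delta)}$. A tube of width $o(\sqrt g\,N^{1/4})$, in particular one of Planck width, contains a vanishing fraction of the eigenvalues.

The tubular picture of [6] is thus not realized in the bosonic model at large $N$. Heuristically, the forces between points and their own images supply only $N$ of the $O(N^2)$ pair interactions, which agrees with the rate in (2.2).

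The proof uses positivity of the weight and the uncancelled one-loop attraction, so it does not cover the supersymmetric model. We have also not shown that $\omega_p^{\rm inv}$ converges, or that it agrees with its value in the $SU(2N)$ model. The conclusion is that orientifolding the bosonic matrices does not by itself generate a four-dimensional spacetime.

## Appendix A. Upper bound on the eigenvalues

We prove Proposition 1. As in [9], we split off the block that contains the distant eigenvalues. Here the constants must also be controlled in $N$.

On each real space $E$ of Hermitian $n\times n$ matrices, or of $D$-tuples of them, normalize Lebesgue measure by $\int_Ee^{-n|H|^2/2}dH=1$. This Gaussian is a conditional expectation of a tuple of GUE matrices, whose expected operator norms are bounded. Its density is at most $1$. Jensen's and Markov's inequalities therefore show that the set

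$$\big\{H\in E:\ \max_M\|H_M\|\le C,\ \ |H|^2\le4\dim E/n\big\}\tag{A.1}$$

has Gaussian measure and volume at least $1/2$. In particular, the operator norm unit ball has volume at least $C^{-\dim E}$.

### Blocks

In this appendix we restore the traces in $\mathcal V_-$. A *symplectic block* of size $k$ consists of the matrices in $\mathcal V_\pm$ supported on $k$ index pairs $(i,N+i)$. A *unitary block* is its subspace of matrices $\mathrm{diag}(a,\mp a^t)$. The coefficient $n$ in (2.1) is kept fixed in all blocks.

A matrix $X$ in a block is conjugate, under $USp(2k)$ or $U(k)$, to $\mathrm{diag}(\lambda,\mp\lambda)$. For $X\in\mathcal V_+$ in a symplectic block we take $\lambda_i\geq0$. For generic $X$, the nonzero singular values of $[X,\cdot]$, which we call *modes*, are as follows. Here $i<j$ and multiplicities are real.

| Block | Modes on both $\mathcal V_+$ and $\mathcal V_-$ | Further modes on $\mathcal V_+$ |
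|---|---|---|
| unitary | $\lvert\lambda_i-\lambda_j\rvert$, twice | none |
| symplectic, $X\in\mathcal V_-$ | $\lvert\lambda_i-\lambda_j\rvert$, four times | none |
| symplectic, $X\in\mathcal V_+$ | $\lvert\lambda_i\pm\lambda_j\rvert$, twice each | $2\lambda_i$, twice |

The kernel has dimension at most $3k$.

By Weyl's integration formula, the Jacobian of diagonalization is a constant times the product of the modes on $\mathcal V_+$. The constant is at most $C^{kN}$. To see this, apply the formula to $e^{-n|X|^2/2}$ and keep only $\lambda_i\in[\frac{2i-1}{2k},\frac ik]$, where the product of the modes is at least $C^{-k^2}$.

Let $L\geq2$, and consider $\int e^{-n|[X,Y]|^2}dX\,dY$ over two matrices of norm at most $2L$ in a block. The Gaussian integral over the modes of $Y$ cancels the modes in the Jacobian of $X$, except possibly for $\prod_i(2\lambda_i)^2$. Integrating also over the kernel and the $\lambda_i$ gives the bound $C^{kN}L^{6k}$.

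For $D$ matrices, keep only the commutators $[X_1,X_2],[X_2,X_3],\dots,[X_D,X_1]$. The integral becomes the trace of a product of $D$ kernels, which is at most the product of their Hilbert–Schmidt norms. For either kind of block we obtain

$$\int_{\|X_M\|\le2L}e^{-S}dX\le C^{kN}L^{Ck}.\tag{A.2}$$

Call the difference of the extreme eigenvalues of a matrix its *width*. Let $Z_m(L)$ be the integral of $e^{-S}$ over a symplectic block of size $m\le N$, where each matrix has width at most $L$ and mean eigenvalue in $[-L,L]$. Both are computed within the block, and $Z_0=1$. By (A.2), and by restriction to the unit ball,

$$C^{-N^2}\le Z_m(L)\le C^{N^2}L^{CN}.\tag{A.3}$$

### Removing distant eigenvalues

Define the center $c_M$ of $X_M$ to be $0$ in $\mathcal V_+$ and the median of $\lambda_1,\dots,\lambda_m$ in $\mathcal V_-$.

**Lemma 3.** *Let $N/2\le m\le N$, $2\le r\le L$ and $k_0\geq1$. Consider the configurations in which, for some $M$, at least $k_0$ of the $\lambda_i$ lie on one side of $c_M$ at distance at least $r$. Their contribution to $Z_m(L)$ is at most*

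$$\sum_{k=k_0}^mC^{kN}L^{Ck}\,r^{-kN/3}\,Z_{m-k}(L).\tag{A.4}$$

*Proof.* Call the matrix in question $X$ and its center $c_X$. By the symmetry $X\to-X$, we may assume that the distant $\lambda_i$ lie above $c_X$. Averaging over $t\in(c_X+r/2,\,c_X+r)$ shows that some such $t$ satisfies

$$\sum_j\log_+\frac r{|t-\lambda_j|}\le5N.\tag{A.5}$$

Let $\lambda_1,\dots,\lambda_k$ be those above $t$, so that $k\geq k_0$. If $X\in\mathcal V_+$, place them in a unitary block. If $X\in\mathcal V_-$, place them in a symplectic block, and note that $k\le m/2$. The remaining $\lambda_j$ form a symplectic block of size $m-k$.

Let $\Lambda$ be the product of the modes on $\mathcal V_-$ that lie outside the two blocks. The corresponding product on $\mathcal V_+$ lies between $\Lambda$ and $(4L)^{2k}\Lambda$. The degree of $\Lambda$ is $4k(m-k)+k(k-1)$ for $X\in\mathcal V_+$ and $4k(m-k)$ for $X\in\mathcal V_-$. In both cases it is at least $kN/3$. Each difference $\lambda_i-\lambda_j$ in $\Lambda$ is at least $|t-\lambda_j|$, and each sum is at least $r/2$. Thus (A.5) gives

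$$\Lambda\ge C^{-kN}r^{kN/3}.\tag{A.6}$$

Conjugate $X$ to block diagonal form. By Weyl's formula for $X$ and for its blocks, the Jacobian is a constant times the product of the outside modes on $\mathcal V_+$. This constant is again at most $C^{kN}$. Indeed, integrate the Gaussian over the sets (A.1) for the two blocks, shifting $\lambda_1,\dots,\lambda_k$ by a fixed amount that makes all outside modes at least $1$.

Write each of the other $D-1$ matrices as $Y_M+z_M$, with $Y_M$ block diagonal and $z_M$ outside the blocks. Then

$$|[X,X_M]|^2=|[X,Y_M]|^2+|[X,z_M]|^2,\qquad |[X_M,X_{M'}]|^2\ge|[Y_M,Y_{M'}]+e_{MM'}|^2,$$

where $e_{MM'}$ is the block diagonal part of $[z_M,z_{M'}]$.

We leave $z$ unrestricted and retain only the following consequences of the cutoff. The first block has norm at most $2L$. The second has width at most $L$ and mean eigenvalue in $[-2L,2L]$. These conditions define a symmetric convex set $\mathcal K$ for each $Y_M$.

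For a linear map $\mathcal L$, the function

$$e\mapsto\int_{\mathcal K}\exp\big(-\tfrac n2|\mathcal Ly+e|^2\big)\,dy$$

is even. It is also log-concave, since marginals of log-concave functions are log-concave [13]. It is therefore largest at $e=0$. The commutators are linear in each $Y_M$ separately. Applying this fact to one $Y_M$ after another, we can set all $e_{MM'}$ to zero without decreasing the integral.

Each $z_M$ integral is now Gaussian and gives at most $\Lambda^{-1}$. Together with the Jacobian this leaves $C^{kN}L^{2k}\Lambda^{-(D-2)}$, to which we apply (A.6) and $D\geq3$. The first block is bounded by (A.2). The second gives at most $2^DZ_{m-k}(L)$, because $S$ does not depend on the traces. Summing over $k$, $M$ and the two sides proves (A.4). ∎

### Putting the eigenvalues back

**Lemma 4.** *There is $L_0(D)$ such that, for $L\geq L_0$ and $1\le k\le N$,*

$$Z_{N-k}(L)\le L^{kN/24}Z_N(4L).\tag{A.7}$$

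*Proof.* For $k>N/2$ this follows from (A.3). Let $k\le N/2$ and fix a small $\alpha>0$. Use Lemma 3 with $m=N-k$, $r=L^\alpha$ and $k_0=\lceil\alpha N\rceil$. By (A.3), the fraction of $Z_m(L)$ covered by that lemma is at most $C^{N^2}L^{CN-\alpha^2N^2/3}$. This is below $1/2$ when $N$ and $L$ are large.

In each remaining configuration $Y$, every $Y_M-c_M$ has at most $4\alpha N$ eigenvalues of modulus at least $L^\alpha$. Let $\mathcal E$ be the span of the corresponding eigenvectors for all $M$. It has dimension at most $4D\alpha N$ and is invariant under $w\mapsto J\bar w$.

Let $Q$ equal $L^{-1}$ on $\mathcal E$, $L^{-\alpha}$ on its orthogonal complement in the block, and $1$ on the $2k$ unused indices. Then $\tilde Q=Q$. With $X_M^0=c_M1_{2k}\oplus Y_M$ we have $\|(X_M^0-c_M)Q\|\le2$. Set

$$X_M=X_M^0+QH_MQ .$$

Here the $H_M$ are independent and uniform among the matrices of norm at most $1$, in the appropriate $\mathcal V_\pm$, that vanish on the block of $Y$. These $X$ satisfy the cutoff $4L$. The set of $H$ has volume at least $C^{-kN}$, and the Jacobian is $(\det Q)^{2kD}\geq L^{-C\alpha kN}$.

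Each difference $[X_M,X_{M'}]-[X_M^0,X_{M'}^0]$ has mean zero, rank at most $Ck$ and norm at most $C$. The mean of $S(X)$ is therefore at most $S(Y)+CkN$. Jensen's inequality, followed by integration over $Y$, gives

$$Z_N(4L)\geq C^{-kN}L^{-C\alpha kN}Z_{N-k}(L).$$

Choose $\alpha$ small, and then $L_0$ and $N_0$ large. ∎

*Proof of Proposition 1.* Let $\mathcal Z(L)$ be the partition function of the traceless model restricted to widths at most $L$. Then $Z_N(L)$ is proportional to $L^{D_{as}}\mathcal Z(L)$, with a factor independent of $L$.

A matrix of width greater than $L/2$ has some $\lambda_i$ at distance at least $L/4$ from its center. Lemma 3 with $m=N$, $k_0=1$, $r=L/4$, together with Lemma 4, gives

$$\mathcal Z(L)-\mathcal Z(L/2)\le4^D\sum_{k\geq1}\big(C^NL^{C-7N/24}\big)^k\,\mathcal Z(4L)\le L^{-N/4}\mathcal Z(4L)\tag{A.8}$$

for $L\geq R$, provided $R$ and $N_0$ are large.

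At fixed $N$, (A.3) gives $\mathcal Z(L)=O(L^a)$ for some $a$. Summing (A.8) over dyadic scales improves $a$ to $\max(a-1,0)$. After finitely many repetitions we find $\mathcal Z(\infty)<\infty$.

Dividing (A.8) by $\mathcal Z(\infty)$, the probability that some width exceeds $L$ is at most $\sum_{j\geq1}(2^jL)^{-N/4}\le L^{-N/4}$. The norm of a traceless matrix is at most its width. ∎

## Appendix B. Spectral gap of the Laplacian

Proposition 2 is a finite $N$ counterpart of Dabrowski's theorem [14] that finite free Fisher information excludes nontrivial almost central elements. We first show that no projection almost commutes with both $W$ and $X_3$. We then use Cheeger's argument, as in Hastings' work on quantum expanders [15].

Let $E$ be a subspace of dimension $d\geq1$ of the configuration space, and let $X_E$ be the orthogonal projection of $X$ onto it. On sets of bounded operator norm, the second derivative of $S$ along $H$ is at most $Cn|H|^2$. Jensen's inequality on the symmetric set (A.1) therefore gives

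$$\int_Ee^{-S(X+H)}dH\geq C^{-d}e^{-S(X)}\qquad(X\in\Omega).$$

Thus the conditional density along $E$ is at most $C^d$ at points of $\Omega$. A Euclidean ball of radius $\delta\sqrt{d/n}$ has normalized volume at most $(\sqrt e\,\delta)^d$. Hence

$$\mathrm{Prob}\big(\Omega,\ |X_E|\le\delta\sqrt{d/n}\,\big)\le(C\delta)^d.\tag{B.1}$$

Fix an orthogonal projection $\Pi$ on $\mathbb C^n$ of rank $k$, with $1\le k\le n/2$, and put

$$b(\Pi)=|[\Pi,W]|^2+|[\Pi,X_3]|^2,\qquad q=2k(n-k)\geq kn .$$

The map $\pi(H)=\Pi H(1-\Pi)+(1-\Pi)H\Pi$ is an orthogonal projection of rank $q$ on the Hermitian matrices, and $|\pi(H)|=|[\Pi,H]|$. By (2.5), $|\mathrm{Tr}(\pi\theta)|\le2k$.

The compression of $\pi$ to either $\mathcal V_\pm$ therefore has trace at least $q/2-k\geq q/3$. Its rank is at most $q$ and its eigenvalues lie in $[0,1]$, so at least $q/6$ of them are at least $1/6$. The corresponding eigenvectors are traceless.

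Let $E$ consist of these directions for $X_3$, together with the $q$ directions of $(X_1,X_2)$ in which $W$ lies in the range of $\pi$. Then $\dim E\geq7q/6$ and $|X_E|^2\le6\,b(\Pi)$. For small $\delta$, (B.1) gives

$$\mathrm{Prob}\big(\Omega,\ b(\Pi)\le\delta^2k\big)\le(C\delta)^{7q/6}.\tag{B.2}$$

The rank $k$ projections have a $\delta$-net in operator norm with at most $(C/\delta)^q$ elements, where $C$ is universal [16]. Replacing $\Pi$ by a nearby net point changes it by at most $\delta\sqrt{2k}$ in the norm $|\cdot|$. On $\Omega$, this changes $\sqrt{b(\Pi)}$ by at most $C\delta\sqrt k$.

By (B.2), the probability that $X\in\Omega$ and some $\Pi$ has $b(\Pi)\le\delta^2k$ is at most $\sum_k(C\delta^{1/6})^q$. We fix $\delta$ so that this is at most $e^{-n}$. On the rest of $\Omega$,

$$b(\Pi)\geq\delta^2\,\mathrm{rank}\,\Pi\qquad\text{whenever }\mathrm{rank}\,\Pi\le n/2.\tag{B.3}$$

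Let $Z$ be traceless and Hermitian, with eigenvalues $z_i$ and median $z_*$. In its eigenbasis put $a_{ij}=|W_{ij}|^2+|(X_3)_{ij}|^2$, so that $\sum_ja_{ij}\le C$. Let $f_i$ be either $(z_i-z_*)_+$ or $(z_*-z_i)_+$. Apply (B.3) to the level sets of $f^2$ and integrate over the level. With the Cauchy–Schwarz inequality, this gives

$$\delta^2\sum_if_i^2\le\sum_{i,j}a_{ij}|f_i^2-f_j^2|\le C\Big(\sum_{i,j}a_{ij}(f_i-f_j)^2\Big)^{1/2}\Big(\sum_if_i^2\Big)^{1/2}.$$

Hence $\sum_{i,j}a_{ij}(f_i-f_j)^2\geq c\,\delta^4\sum_if_i^2$. Adding the two choices of $f$, we obtain

$$\mathrm{tr}(Z\Delta Z)\geq\sum_{i,j}a_{ij}(z_i-z_j)^2\geq c\,\delta^4\sum_i(z_i-z_*)^2\geq c\,\delta^4|Z|^2 .$$

Since $\Delta$ is self-adjoint and preserves Hermiticity, the bound extends to all traceless matrices. This proves Proposition 2 with $\gamma=c\,\delta^4$. ∎
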